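\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title{$N_\infty$ operads from labelled complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Lab}{\mathbf{Lab}}
\newcommand{\Dec}{\mathbf{Dec}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\NOp}{N\textnormal{-}\mathbf{Op}^G}
\newcommand{\NiOp}{N_\infty\textnormal{-}\mathbf{Op}^G}
\newcommand{\triv}{\underline{\mathbf{triv}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{const}[defn]{Construction}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{\protect{Theorem \ref{thm:realize}}}
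\newtheorem*{thmB}{\protect{Theorems \ref{thm:free} and \ref{thm:assoc}}}
\newtheorem*{thmC}{\protect{Theorem \ref{thm:class}}}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}

\begin{abstract}
We give a short proof that every indexing system for a finite group is realized, functorially, by an $N_\infty$ operad. The operad is built from complete graphs with labelled edges, and one counting argument controls its fixed points. Rubin's free and associative realizations follow without solving any word problem, and the classification of $N_\infty$ operads follows without any model structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An $E_\infty$ operad describes a product that is commutative up to coherent homotopy, and May \cite{May} showed that there is only one such operad up to equivalence. Uniqueness fails when a finite group $G$ acts. A subgroup $H \subset G$ may now permute the inputs of an operation, so one can ask for products indexed by finite $H$-sets. These are the source of transfers and norms, and an operad may supply some of them while omitting others.

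Blumberg and Hill \cite{BH} introduced $N_\infty$ operads to organize the possibilities. They proved that the class $A(\sO)$ of finite $H$-sets that index products in an $N_\infty$ operad $\sO$ has a short list of closure properties, and they called any class with these properties an indexing system. They expected the list to be complete.

\begin{conj*}[Blumberg--Hill]
Every indexing system equals $A(\sO)$ for some $N_\infty$ operad $\sO$.
\end{conj*}

Rubin \cite{Rubin}, Guti\'errez and White \cite{GW}, and Bonventre and Pereira \cite{BP} proved this independently, and Szczesny \cite{Sz} has since given a fourth proof. It is easy to produce an operad with all of the required fixed points. The problem is to ensure that composition creates no others. Rubin does so by computing the fixed points of a free operad. Guti\'errez and White use cofibrant replacement, and Bonventre and Pereira use a bar construction in genuine equivariant operads. Szczesny cuts suboperads out of coinduced operads, using a theory of intersection operads. We compare these arguments with the present one in \S\ref{subsec:compare}.

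Our operad can be described in a few lines. Each admissible orbit $H/K$, and each of its $G$-translates, serves as a \emph{palette} of labels, and there is one more palette consisting of two $G$-fixed labels. An $n$-ary operation puts a label on every directed edge of the complete graph on $n$ vertices. We require that every set of two or more vertices can be coloured nonconstantly from a single palette, in such a way that each edge between different colours is labelled by the colour of its source. Write $\Dec(\I)$ for the operad in $G$-sets obtained in this way from an indexing system $\I$, and write $E$ for the usual functor from nonempty sets to contractible spaces.

\begin{thmA}
For every indexing system $\I$, the operad $E\Dec(\I)$ is an $N_\infty$ operad whose indexing system is $\I$. It is functorial in $\I$.
\end{thmA}

The whole difficulty is contained in Lemma \ref{lem:key}, and its proof rests on the fact that two overlapping subsets of a finite set, each of at most half its size, cannot cover it.

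The main results of \cite{Rubin} go beyond the conjecture, and we recover them as well. The operad $\Dec(\I)$ has an associative product and only one operation in each of the arities $0$ and $1$. Rubin's free operad $\bF(\I)$ and his associative operad $\As(\I)$ therefore map to it, and this already determines their fixed points.

\begin{thmB}
The finitely generated free operad $\bF(\I)$ and the finitely presented associative operad $\As(\I)$ both realize $\I$, functorially in $\I$. There is a constant $C$, depending on $\I$, such that $|\As(\I)(n)| < C^n n!$ for all $n \geq 2$.
\end{thmB}

The bound proved in \cite[Theorem 7.2]{Rubin} is $C^n (n!)^2$. Finally, functoriality and May's product trick determine the entire homotopy theory, both of $N_\infty$ operads and of their discrete counterparts, the $N$ operads.

\begin{thmC}
The hammock localizations of the category of $N_\infty$ operads and of the category of $N$ operads are both equivalent to the poset of indexing systems.
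\end{thmC}

No result of \cite{Rubin}, \cite{GW}, \cite{BP} or \cite{Sz} is used in the proofs. Theorem \ref{thm:realize} needs only the definitions and basic properties of geometric realization. For its consequences we quote two older results: that $A(\sO)$ is an indexing system (Theorem \ref{thm:BH}), and the homotopy invariance of hammock localization (\S\ref{subsec:class}). We do not treat the model structures of \cite[\S 8]{Rubin}, which none of these theorems require.

\subsection*{Organization}
Section \ref{sec:background} collects definitions. We construct the operads in \S\ref{sec:graphs} and prove the conjecture in \S\ref{sec:realize}. A reader who knows the definitions and wants only that proof can read just these two sections. We treat free and associative operads in \S\ref{sec:free}, and homotopy theory and earlier work in \S\ref{sec:homotopy}.

\subsection*{Conventions}
We fix a finite group $G$ with unit $e$. Operads are symmetric, and spaces are compactly generated weak Hausdorff. We combine the two actions on the $n$th level of a $G$-operad into a left action of $G \times \Sigma_n$. We write $\ul{n} = \{1,\dots,n\}$, and $\Gamma_z$ denotes the stabilizer of a point $z$ in a group $\Gamma$.

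\section{$N_\infty$ operads and indexing systems}\label{sec:background}

This section contains nothing new. The notions come from \cite{BH}, and we use them in the form given in \cite[\S\S 2--3]{Rubin}.

\subsection{Admissible sets}
Let $H \subset G$ be a subgroup and let $T$ be an $H$-set with $n$ elements. An ordering of $T$ gives a homomorphism $\sigma : H \to \Sigma_n$, whose graph is a subgroup
\[
\Gamma(T) = \{ (h,\sigma(h)) \mid h \in H \} \subset G \times \Sigma_n .
\]
Reordering $T$ conjugates $\Gamma(T)$. The subgroups of this form are exactly those that meet $\{e\} \times \Sigma_n$ trivially.

\begin{defn}
Let $\sO$ be an operad or a symmetric sequence, in $G$-sets or in $G$-spaces. We say that $\sO$ \emph{admits} $T$ if $\sO(|T|)^{\Gamma(T)} \neq \varnothing$. The class of all such $T$, for all subgroups $H \subset G$, is denoted $A(\sO)$.
\end{defn}

Any map $\sO \to \sO'$ gives an inclusion $A(\sO) \subset A(\sO')$.

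\begin{defn}
An \emph{$N$ operad} is an operad $\sO$ in $G$-sets such that
\begin{enumerate}
\item $\Sigma_n$ acts freely on $\sO(n)$ for all $n$, and
\item $\sO(0)$ and $\sO(2)$ have $G$-fixed points.
\end{enumerate}
An \emph{$N_\infty$ operad} is an operad in $G$-spaces that satisfies (1) and (2), and for which every space $\sO(|T|)^{\Gamma(T)}$ is empty or contractible. These form categories $\NOp$ and $\NiOp$.
\end{defn}

\begin{defn}
An \emph{indexing system} $\I$ assigns a class $\I(H)$ of finite $H$-sets to each subgroup $H \subset G$. These classes must contain all trivial actions and be closed under isomorphism, restriction, conjugation, subobjects, and finite coproducts. They must also be closed under \emph{self-induction}: if $H/L \in \I(H)$ and $T \in \I(L)$, then $H \times_L T \in \I(H)$.
\end{defn}

Indexing systems form a poset $\Ind(G)$ under inclusion. Its least element $\triv$ consists of the trivial actions. We write $\langle \mathcal{X} \rangle$ for the smallest indexing system that contains a class $\mathcal{X}$. The conjecture is the converse of the following result.

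\begin{thm}[{\cite[Theorem 4.17]{BH}}]\label{thm:BH}
The class $A(\sO)$ is an indexing system for every $N_\infty$ operad $\sO$.
\end{thm}

\subsection{From sets to spaces}
For a set $Y$, let $EY$ be the classifying space of the category with object set $Y$ and exactly one morphism from each object to each object. The use of this functor here follows \cite{GMM} and \cite[\S 3]{Rubin}.

\begin{lem}\label{lem:E}
If $\sO$ is an $N$ operad, then $E\sO$ is an $N_\infty$ operad and $A(E\sO) = A(\sO)$.
\end{lem}

\begin{proof}
The space $EY$ is the geometric realization of $[q] \mapsto Y^{q+1}$, so $E$ preserves finite limits. Hence $E\sO$ is an operad in $G$-spaces, and $(E\sO(n))^\Gamma = E(\sO(n)^\Gamma)$ for every subgroup $\Gamma \subset G \times \Sigma_n$. This space is empty if $\sO(n)^\Gamma$ is empty. Otherwise it is the classifying space of a category with a terminal object, so it is contractible.
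\end{proof}

In particular, Theorem \ref{thm:BH} also holds for $N$ operads.

\section{Operads of labelled graphs}\label{sec:graphs}

In this section, $X$ is a $G$-set, whose elements we call \emph{labels}. We assume that $X$ is partitioned into subsets, called \emph{palettes}, and that each element of $G$ carries palettes to palettes.

\subsection{Labellings}
We start from the substitution of complete graphs, as in Berger's complete graph operad \cite{Berger}.

\begin{const}
Let $\Lab_X(n)$ be the set of all functions
\[
x : \{ (i,j) \in \ul{n} \times \ul{n} \mid i \neq j \} \to X ,
\]
with the action $((g,\sigma) \cdot x)(\sigma i, \sigma j) = g\, x(i,j)$. The sets $\Lab_X(0)$ and $\Lab_X(1)$ are single points, and the latter is the identity operation.

Given $x \in \Lab_X(k)$ and $y_r \in \Lab_X(n_r)$ for $r \in \ul{k}$, identify $\ul{n_1 + \cdots + n_k}$ with the lexicographically ordered set of pairs $(r,p)$, where $r \in \ul{k}$ and $p \in \ul{n_r}$. Define
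\[
\gamma(x;y_1,\dots,y_k)\big( (r,p),(s,q) \big) =
\begin{cases}
x(r,s) & \text{if } r \neq s, \\
y_r(p,q) & \text{if } r = s.
\end{cases}
\]
\end{const}

This makes $\Lab_X$ an operad in $G$-sets. The formula is visibly unital. It is equivariant because it is natural in $X$ and does not refer to the order of the vertices. It is associative because the vertices of a double composite are triples, and either bracketing reads off the label of an edge at the first coordinate in which its two ends differ.

\subsection{Decomposable labellings}

\begin{defn}\label{defn:cut}
Let $x \in \Lab_X(n)$ and $S \subset \ul{n}$. A \emph{cut} of $S$ for $x$ is a nonconstant function $c$ from $S$ to a single palette, such that
\[
x(i,j) = c(i) \qquad \text{whenever } i,j \in S \text{ and } c(i) \neq c(j).
\]
We call $x$ \emph{decomposable} if every subset of $\ul{n}$ with at least two elements has a cut. Let $\Dec_X(n)$ be the set of decomposable elements of $\Lab_X(n)$.
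\end{defn}

Cuts are only required to exist. They are not part of the data, and they need not be unique.

\begin{lem}\label{lem:subop}
The sets $\Dec_X(n)$ form a sub-$G$-operad of $\Lab_X$.
\end{lem}

\begin{proof}
The condition is vacuous in arities $0$ and $1$. If $c$ is a cut of $S$ for $x$, then its translate $\sigma i \mapsto g\,c(i)$ is a cut of $\sigma S$ for $(g,\sigma) \cdot x$.

Now let $x,y_1,\dots,y_k$ be decomposable, let $S$ be a set of at least two vertices of $\gamma(x;y_1,\dots,y_k)$, and put $\pi(r,p) = r$. If $\pi(S)$ is a single point $r$, then a cut of $S$ for $y_r$ is also a cut for the composite. Otherwise $\pi(S)$ has a cut $c$ for $x$, and $c \circ \pi$ is a cut of $S$ for the composite.
\end{proof}

\begin{ex}\label{ex:basic}
Let $t_1,\dots,t_n$ be distinct labels in one palette, and write $[t_1,\dots,t_n]$ for the labelling $(i,j) \mapsto t_i$. It is decomposable, because $i \mapsto t_i$ is a cut of every subset with at least two elements. It is fixed by $(g,\sigma)$ if $g t_i = t_{\sigma i}$ for all $i$.
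\end{ex}

\section{The realization theorem}\label{sec:realize}

\subsection{The key lemma}
We keep the notation of \S\ref{sec:graphs}. A subgroup $\Gamma \subset G \times \Sigma_n$ acts on $X$ and on $\ul{n}$ through its two projections. It fixes a labelling $x$ exactly when $x(hj,hk) = h\,x(j,k)$ for all $h \in \Gamma$ and all $j \neq k$.

\begin{lem}\label{lem:key}
Suppose that $\Gamma \subset G \times \Sigma_n$ fixes some $x \in \Dec_X(n)$, but does not fix the vertex $i \in \ul{n}$. Then there is a label $a$ such that the orbit $\Gamma a$ lies in a single palette and
\[
\Gamma_i \subset \Gamma_a \subsetneq \Gamma .
\]
\end{lem}

\begin{proof}
The orbit $S = \Gamma i$ has at least two elements, so it has a cut $c : S \to P$. Let $B$ be a smallest nonempty fibre of $c$. Then $|B| \leq |S|/2$, because $c$ is not constant. After translating $c$ by an element of $\Gamma$, we may assume that $i \in B$. Put $a = c(i)$. Every edge from $B$ to $S \setminus B$ has label $a$. Therefore, for each $h \in \Gamma$,
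\[
\text{every edge from $hB$ to $S \setminus hB$ has label $ha$.}
\]
There are two cases.
\begin{enumerate}
\item Suppose $i \in hB$. Then $B$ and $hB$ overlap, so $|B \cup hB| < |S|$, and some $k \in S$ lies in neither. Thus $ha = x(i,k) = a$.
\item Suppose $i \notin hB$. Then $hB$ and $B$ are different sets of the same size, so there is some $j \in hB \setminus B$. Thus $ha = x(j,i) = c(j) \in P \setminus \{a\}$.
\end{enumerate}
In both cases $ha \in P$, so $\Gamma a \subset P$. Every $h \in \Gamma_i$ falls under (1), so $\Gamma_i \subset \Gamma_a$. Since $B \neq S$, there is some $h$ with $h^{-1} i \notin B$. It falls under (2), so $\Gamma_a \neq \Gamma$.
\end{proof}

\subsection{Realizing an indexing system}

\begin{defn}
For an indexing system $\I$, let
\[
X(\I) = \{0,1\} \,\sqcup \coprod_{\substack{K \subsetneq H \subset G \\ H/K \in \I(H)}} G/K ,
\]
where $G$ fixes $0$ and $1$. The palettes are $\{0,1\}$ and, in the summand indexed by the pair $K \subsetneq H$, the fibres $gH/K$ of the projection $G/K \to G/H$. Put $\Dec(\I) = \Dec_{X(\I)}$.
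\end{defn}

These palettes have the following property, for every subgroup $L \subset G$ and every label $a$.
\begin{equation}\tag{$*$}
\text{If the orbit $La$ lies in a single palette, then $La \in \I(L)$.}
\end{equation}
Indeed, if $a \in \{0,1\}$, then $La$ is a point. If $La \subset gH/K$, then $L$ fixes the coset $gH$, so $L \subset gHg^{-1}$. Thus $La$ is a subobject of a restriction of a conjugate of $H/K$.

\begin{thm}\label{thm:realize}
For every indexing system $\I$, the operad $\Dec(\I)$ is an $N$ operad, the operad $E\Dec(\I)$ is an $N_\infty$ operad, and
\[
A(E\Dec(\I)) = A(\Dec(\I)) = \I .
\]
Both operads are functorial in $\I$.
\end{thm}

\begin{proof}
If $\I \subset \J$, then $X(\I)$ is a $G$-stable union of palettes of $X(\J)$, so $\Dec(\I)$ is a suboperad of $\Dec(\J)$. This gives functoriality. By Lemma \ref{lem:E}, three claims remain.

\emph{The operad $\Dec(\I)$ is an $N$ operad.} The stabilizer of an operation in $\{e\} \times \Sigma_n$ fixes every label. By Lemma \ref{lem:key} it fixes every vertex, so it is trivial. The unique nullary operation and the binary operation $\mu = [0,1]$ are $G$-fixed.

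\emph{It admits every member of $\I$.} It admits the empty set and the point. A nontrivial orbit $H/K = \{t_1,\dots,t_n\}$ in $\I$ is itself a palette, and $\nu_{H/K} = [t_1,\dots,t_n]$ is $\Gamma(H/K)$-fixed by Example \ref{ex:basic}. If $T$ and $T'$ are $H$-sets, $y$ is $\Gamma(T)$-fixed, and $y'$ is $\Gamma(T')$-fixed, then $\gamma(\mu;y,y')$ is $\Gamma(T \sqcup T')$-fixed. This suffices, because each member of $\I$ is a coproduct of orbits in $\I$.

\emph{It admits nothing else.} Suppose that $\Dec(\I)$ admits an $H$-set $T$. Since $\I$ is closed under coproducts, it is enough to show that $H/H_i \in \I(H)$ for each $i \in T$. We use induction on $|H|$. If $H_i = H$, then $H/H_i$ is a trivial action. Otherwise, apply Lemma \ref{lem:key} to $\Gamma(T) \cong H$. We obtain a label $a$ with $H_i \subset H_a \subsetneq H$, and $H/H_a \cong Ha$ belongs to $\I(H)$ by $(*)$. The operad also admits the restriction of $T$ to the smaller group $H_a$, so $H_a/H_i \in \I(H_a)$ by induction. Self-induction now gives
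\[
H/H_i \cong H \times_{H_a} (H_a/H_i) \in \I(H). \qedhere
\]
\end{proof}

This proves Blumberg and Hill's conjecture.

\section{Free and associative realizations}\label{sec:free}

Suppose that $\sO$ is an operad in $G$-sets that maps to $\Dec(\I)$. Then the $\Sigma_n$-actions on $\sO$ are free and $A(\sO) \subset \I$. We can therefore bound the fixed points of an operad given by generators and relations without describing its elements.

\subsection{Free operads}
Let $F$ be the left adjoint to the forgetful functor from operads in $G$-sets to symmetric sequences in $G$-sets. Order each orbit $H/K$ once and for all. As in \cite[\S 4]{Rubin}, put $\bF(\I) = F(S_\I)$, where
\[
S_\I = (G \times \Sigma_0)/G \,\sqcup\, (G \times \Sigma_2)/G \,\sqcup \coprod_{\substack{K \subsetneq H \subset G \\ H/K \in \I(H)}} (G \times \Sigma_{|H:K|})/\Gamma(H/K) .
\]
We denote the identity cosets of these orbits by $u$, $m$, and $m_{H/K}$, respectively.

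\begin{thm}[cf.\ {\cite[Theorems 4.6 and 4.9]{Rubin}}]\label{thm:free}
Let $S$ be a symmetric sequence of $G$-sets with free $\Sigma_n$-actions, such that $S(0)^G$ and $S(2)^G$ are nonempty. Then $F(S)$ is an $N$ operad and $A(F(S)) = \langle A(S) \rangle$. In particular, the finitely generated free operads $\bF(\I)$ define a functorial section of $A : \NOp \to \Ind(G)$.
\end{thm}

\begin{proof}
Let $\J = \langle A(S) \rangle$. Each orbit in $S(n)$ has the form $(G \times \Sigma_n)/\Gamma(T)$ with $T \in \J$, so it maps equivariantly to $\Dec(\J)(n)$ by Theorem \ref{thm:realize}. By adjunction we obtain maps
\[
S \to F(S) \to \Dec(\J).
\]
Hence $F(S)$ is an $N$ operad and $A(S) \subset A(F(S)) \subset \J$. The middle term is an indexing system by Theorem \ref{thm:BH} and Lemma \ref{lem:E}, so it equals $\J$.

The class $A(S_\I)$ contains all nontrivial orbits in $\I$, and each of its members is trivial or is isomorphic to a restriction of a conjugate of such an orbit. Thus it generates $\I$. Functoriality comes from the inclusions $S_\I \subset S_{\I'}$ for $\I \subset \I'$.
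\end{proof}

\subsection{Associative operads}

\begin{defn}[{\cite[Definition 7.1]{Rubin}}]
The $G$-operad $\As(\I)$ is the quotient of $\bF(\I)$ by the relations
\begin{gather*}
\gamma(m;m,\id) = \gamma(m;\id,m), \qquad \gamma(m;u,\id) = \id = \gamma(m;\id,u), \\
\gamma(m_{H/K};u,\dots,u) = u, \qquad \gamma(m_{H/K};u,\dots,u,\id,u,\dots,u) = \id ,
\end{gather*}
where $\id$ may occupy any position in the last relation.
\end{defn}

Thus $\As(\I)$ is finitely presented and functorial in $\I$. When $\I = \triv$, this is the usual presentation of the associativity operad, with trivial $G$-action.

\begin{thm}[cf.\ {\cite[Theorem 7.2]{Rubin}}]\label{thm:assoc}
For every indexing system $\I$:
\begin{enumerate}
\item $\As(\I)$ is an $N$ operad and $A(\As(\I)) = \I$, and
\item $|\As(\I)(0)| = |\As(\I)(1)| = 1$, and there is a constant $C = C(\I)$ such that $|\As(\I)(n)| < C^n n!$ for all $n \geq 2$.
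\end{enumerate}
\end{thm}

\begin{proof}
Map $\bF(\I)$ to $\Dec(\I)$ by sending $u$ to the nullary operation, $m$ to $\mu$, and $m_{H/K}$ to $\nu_{H/K}$. Both $\gamma(\mu;\mu,\id)$ and $\gamma(\mu;\id,\mu)$ label the edge $(i,j)$ by $0$ if $i < j$ and by $1$ if $i > j$, so the first relation holds in $\Dec(\I)$. The others hold because $\Dec(\I)(0)$ and $\Dec(\I)(1)$ are points. We obtain maps
\[
\bF(\I) \to \As(\I) \to \Dec(\I).
\]
The outer terms are $N$ operads with indexing system $\I$, and (1) follows.

For (2), let $V$ be the set of operations of $\As(\I)$ obtained from a $G \times \Sigma_n$-translate of a generator by inserting $u$ into some of its inputs, possibly none. This set is finite, $G$-stable, and closed under further insertions of $u$. Since $u$ and $\id$ are $G$-fixed, the relations show that $u$ is its only nullary element and $\id$ is its only unary element.

Up to a permutation of its inputs, every operation of $\As(\I)$ is the composite of a planar tree with vertices labelled by $V$. Choose such a tree with as few vertices as possible. It has no unary vertex, since that could be deleted. It has no nullary vertex attached to another vertex, since the two could be merged. So either the operation is $u$, or every vertex has at least two inputs. In the second case the tree has $n \geq 1$ leaves and at most $n-1$ vertices. This settles the arities $0$ and $1$.

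For $n \geq 2$, the tree is determined by its prefix notation, which is a word of length less than $2n$ in the alphabet $V \sqcup \{\text{leaf}\}$. There are fewer than $(|V|+1)^{2n}$ such words and there are $n!$ permutations, so we may take $C = (|V|+1)^2$.
\end{proof}

By Lemma \ref{lem:E}, the operads $E\bF(\I)$ and $E\As(\I)$ are functorial $N_\infty$ realizations of $\I$. The factor $n!$ in (2) cannot be removed, because $\Sigma_n$ acts freely.

\section{The homotopy theory of $N_\infty$ operads}\label{sec:homotopy}

\subsection{The classification}\label{subsec:class}
A map $\sO \to \sO'$ of $N_\infty$ operads is a \emph{weak equivalence} if it induces weak homotopy equivalences on all $\Gamma(T)$-fixed points. These spaces are empty or contractible, so the condition just says that $A(\sO) = A(\sO')$. The same equality defines the weak equivalences of $N$ operads. In $\Ind(G)$ we take the identities as weak equivalences, so that $\Ind(G)$ is its own hammock localization.

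We use the following consequence of \cite[Propositions 3.3 and 3.5]{DK}. Suppose that two functors in opposite directions preserve weak equivalences, and that each composite is connected to the identity by a zig-zag of natural weak equivalences. Then both functors induce Dwyer--Kan equivalences of hammock localizations $L^H$, and in particular equivalences of homotopy categories.

\begin{thm}[cf.\ {\cite[Theorems 2.18 and 3.7]{Rubin}}]\label{thm:class}
The functor $A$ induces Dwyer--Kan equivalences
\[
L^H(\NiOp) \to \Ind(G) \qquad \text{and} \qquad L^H(\NOp) \to \Ind(G).
\]
The functor $E : \NOp \to \NiOp$ and the functor in the other direction that forgets the topology preserve admissible sets, and they also induce Dwyer--Kan equivalences.
\end{thm}

\begin{proof}
Put $R(\I) = E\Dec(\I)$ in the first case and $R(\I) = \Dec(\I)$ in the second. By Theorem \ref{thm:realize}, $R$ is a functor and $A \circ R$ is the identity. Both $A$ and $R$ preserve weak equivalences. Fixed points commute with products, so each category of operads is closed under binary products, and $A(\sO \times \sO') = A(\sO) \cap A(\sO')$. Hence the projections
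\[
\sO \longleftarrow \sO \times R(A(\sO)) \longrightarrow R(A(\sO))
\]
are weak equivalences. They are natural in $\sO$, because $R \circ A$ is a functor. This proves the first statement.

The functor $E$ commutes with $A$ by Lemma \ref{lem:E}, and the forgetful functor does so by definition. The second statement follows by two-out-of-three.
\end{proof}

In particular, every derived mapping space between $N_\infty$ operads is empty or contractible. This was proved with free resolutions in \cite[Proposition 5.5]{BH}, and with a model structure in \cite[\S 8]{Rubin}.

\subsection{Comparison with earlier work}\label{subsec:compare}
The framework of this paper is Rubin's \cite{Rubin}. The passage to discrete operads and the operads $\bF(\I)$ and $\As(\I)$ are due to him. So is the observation that any solution of the conjecture computes the admissible sets of free operads \cite[Proposition 4.11]{Rubin}, which is the argument of Theorem \ref{thm:free}. He uses May's product trick \cite{May} to compare $N$ operads with $N_\infty$ operads, and Theorem \ref{thm:class} applies the same trick to compare each of them with $\Ind(G)$.

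The difference lies in the fixed point calculation. Rubin presents a free operad by terms, obtains normal forms from the diamond lemma, transports the $G$-action to the normal forms, and then argues by induction on terms \cite[\S\S 5--6]{Rubin}. A second rewriting argument handles $\As(\I)$ \cite[\S 7]{Rubin}. Our induction in Theorem \ref{thm:realize} uses the axioms of an indexing system much as his does. However, he needs normal forms in order to know that a symmetry of a composite respects its outermost layer. Lemma \ref{lem:key} extracts the required subgroup from an arbitrary cut, so no uniqueness statement is needed. The same lemma gives freeness of the $\Sigma_n$-actions, and one operad serves for both the free and the associative theorem.

The proofs in \cite{GW} and \cite{BP} are applications of general homotopy theories of equivariant operads, which have many other uses. Nardin and Shah \cite[\S 2.4]{NS} attach a $G$-$\infty$-operad to each indexing system, and they appeal to the realization theorem to compare these with $N_\infty$ operads.

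Szczesny's proof \cite{Sz} is the closest to ours in strategy, since it too singles out a suboperad of an explicit operad that has too many fixed points. It develops intersection monoids and intersection operads, constructs an auxiliary operad in $G$-posets to record intersections, and then defines an incomplete coinduction functor. In return it applies to operads such as the little cubes, which we do not consider. For the conjecture itself, Definition \ref{defn:cut} and Lemma \ref{lem:key} take the place of those steps. Note that all of the $\Dec(\I)$ lie in one operad with finite levels, namely the one for the largest indexing system. By contrast, suboperads of the coinduced associativity operad do not realize all indexing systems \cite[Example B.2.1]{Bon}.

The combinatorial ingredients also have precedents. The operad $\Lab_X$ is a variant of Berger's complete graph operad \cite{Berger}. If $G$ is trivial and $X$ consists of $k$ palettes of size two, then $\Dec_X$ is the operad of objects of the operad for $k$-fold monoidal categories \cite{BFSV}; see \cite[\S 2]{Sch} for a description of that operad by labelled graphs. The fibres of a cut are clans in the sense of the theory of $2$-structures \cite{EHR}. Comparing a smallest piece with its translates is a familiar device in the study of vertex-transitive graphs \cite{Watkins}. We use no theorem from these sources.

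\end{document}
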